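\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\mk}{\Bbbk}
\newcommand{\calF}{\mathcal F}
\newcommand{\calG}{\mathcal G}
\newcommand{\calM}{\mathcal M}
\newcommand{\lra}{\longrightarrow}
\newcommand{\senza}{\smallsetminus}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\tr}{tr}

\title[Simultaneous Steinberg sections]{Steinberg sections for families of Levi subgroups and coordinates on the Borel subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

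\begin{abstract}
De Concini and Maffei extended the Steinberg section to admissible chains of Levi subgroups of a reductive group. We give an explicit simultaneous section for a class of families of Levi subgroups which contains all chains and many families that are not nested. The section is part of a trivialization of the simultaneous quotient map on a translate of the Borel subgroup. As an application, we show that the characters of suitable Levi components are coordinates on the Borel subgroup of a simple group exactly when the group is classical.
\end{abstract}

\maketitle

\section{Introduction}

Steinberg proved in \cite{St} that the adjoint quotient map of a simply connected semisimple group has a section. De Concini and Maffei \cite{DM} showed that one can prescribe, at the same time, the invariants of the components of an element along a chain of Levi subgroups. Our purpose is to pass from chains to more general families.

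Let $G$ be a connected reductive group over an algebraically closed field $\mk$ of any characteristic, whose commutator subgroup $G^{ss}$ is simply connected of rank $n$. Let $B=TU$ and $B^-=TU^-$ be opposite Borel subgroups. A pair $(b,v)\in B\times U^-$ has a component in the standard Levi subgroup $L_I$ attached to any set $I$ of simple roots. Evaluating the fundamental characters of $L_I$ on it, we get a point of $\mk^I$. Thus every family $\calF$ of connected subsets of the Dynkin diagram defines a simultaneous quotient map
$$q_\calF:B\times U^-\lra T\times\prod_{I\in\calF}\mk^I .$$

The main theorem of \cite{DM}, Theorem 2.19, deals with the simple factors of a chain $L_1\subset\dots\subset L_h=G$. It states that a variant $r_\calM$ of this map has a section under certain admissibility hypotheses. At most $n(n+1)/2$ characters can be prescribed in this way. The construction is recursive and reorders the simple roots at each step. An explicit section is given only for $GL(n)$, where the characters turn out to be coordinates on $B$ \cite[Theorem 3.3]{DM}. This last fact is the group analogue of a theorem of Kostant and Wallach on Hessenberg matrices \cite{KW}.

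Number the simple roots in any way, and let $c\in U^-$ be the corresponding product of nontrivial elements of the negative simple root subgroups. In Section \ref{sec:sim} we call a family \emph{separated} if it satisfies a combinatorial condition on the orbits of the Coxeter elements of its members. Our main result, Theorem \ref{teo:main}, says that for a separated family the map $b\mapsto q_\calF(b,c)$ is a trivial fibration in affine spaces, and that a product of $T$ with explicitly given root subgroups is a section. Every chain gives a separated family, and so does every pair of standard Levi subgroups. We deduce a necessary and sufficient condition for $r_\calM$ to have a section, Theorem \ref{teo:chain}, which contains the theorem of \cite{DM}. In Theorem \ref{teo:relative} we determine exactly when the conjugation invariants can be prescribed, in the same strong sense, together with the class of $b$ modulo a normal subgroup generated by root subgroups.

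A section whose $U^-$-component is constant can prescribe at most $\dim U$ characters. In Section \ref{sec:classical} we prove that, for a simple group, this bound is attained by an isomorphism $b\mapsto q_\calF(b,c)$ if and only if the group is classical (Theorem \ref{teo:classical}). So the number $n(n+1)/2$ is replaced by $n^2$ in types $B_n$, $C_n$ and by $n(n-1)$ in type $D_n$.

In the last section we treat diagrams without a branch node, numbered consecutively. There we find all the families for which $q_\calF$ has a section through $(1,c)$ (Theorem \ref{teo:linear}). When the diagram contains no $A_3$, in particular for $G_2$ and $F_4$, we find all the families for which $q_\calF$ has any section at all. We do not solve this last problem for diagrams containing $A_3$.

The proofs rest on the computation, in Section \ref{sec:cell}, of the leading terms of Steinberg's coordinates on the Bruhat cell of a Coxeter element. The conjugation action of $U$ on this cell is described in \cite[8.9]{St} and, in greater generality, by He and Lusztig \cite{HL}. The sequences of extremal weights that we use come from the work of Yang and Zelevinsky \cite{YZ}. The relation between the corresponding minors and the Steinberg section is also basic to the theory of bands of Francone and Leclerc \cite{FL}. As for the assumption on $G^{ss}$, Popov \cite{Po} showed that for semisimple groups in characteristic zero it is already needed in Steinberg's theorem.

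\section{The Steinberg coordinates on a Coxeter cell}\label{sec:cell}

Let $\Phi\supset\Phi^+$ be the roots and the positive roots, $W$ the Weyl group and $w_0$ its longest element. We number the simple roots $\alpha_1,\dots,\alpha_n$ arbitrarily and identify their set $\Delta$ with $\{1,\dots,n\}$. We write $\lambda\leq\mu$ if $\mu-\lambda$ is a sum of simple roots, and we fix a $W$-invariant scalar product on the characters of $T$. For $\gamma\in\Phi$ let $X_\gamma:\mk\to U_\gamma$ parametrize the root subgroup. Set
$$w=s_1\cdots s_n,\qquad c=X_{-\alpha_1}(1)\cdots X_{-\alpha_n}(1)\in U^-\cap BwB .$$
Since $G^{ss}$ is simply connected, we can choose characters $\omega_i$ of $T$ with $\langle\omega_i,\check\alpha_j\rangle=\delta_{ij}$. Let $\chi_i$ be the character of the irreducible module $V(\omega_i)$.

\subsection{Strings of roots}
The first part of the following Lemma is \cite[VI.1, Proposition 33]{Bo}, see also \cite[Section 2]{YZ}. The second is \cite[Proposition 1.3]{YZ}.

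\begin{lemma}\label{lem:known}
\begin{enumerate}[i)]
\item The roots $\beta_i=\omega_i-w\omega_i=s_1\cdots s_{i-1}\alpha_i$ are the positive roots made negative by $w^{-1}$. Each orbit of $w$ in $\Phi$ contains exactly one of them.
\item For each $i$ there is $m_i\geq1$ such that
$$\omega_i>w\omega_i>\dots>w^{m_i}\omega_i=w_0\omega_i .$$
\end{enumerate}
\end{lemma}

The root $w^k\beta_i=w^k\omega_i-w^{k+1}\omega_i$ is therefore positive for $0\leq k<m_i$ and negative for $k=m_i$. By i), the set
$$\Sigma_i=\{w^k\beta_i : 0\leq k<m_i\}$$
consists of all the positive roots in the orbit of $\beta_i$. We call $\Sigma_1,\dots,\Sigma_n$ the \emph{strings} of $\Delta$. They form a partition of $\Phi^+$.

\begin{lemma}\label{lem:strings}
Let $0\leq k<m_i$ and $\gamma=w^k\beta_i$.
\begin{enumerate}[i)]
\item $(w^{k+1}\omega_i,\beta_j)\leq0$ for all $j$.
\item $\langle w^{k+1}\omega_i,\check\gamma\rangle=-1$.
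\item If $\Delta$ is connected, every simple root is in the support of some root of $\Sigma_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $(w^{k+1}\omega_i,\omega_j-w\omega_j)=-(\gamma,\omega_j)\leq0$, which is i). The weights $w^{k+1}\omega_i$ and $w^{k+1}\omega_i+\gamma=w^k\omega_i$ have the same length, which gives ii). The sum of the roots in $\Sigma_i$ is $\omega_i-w_0\omega_i$. This is a nonzero dominant element of the root lattice, so all its coefficients are positive when $\Delta$ is connected.
\end{proof}

\subsection{A formula for the coordinates}
Put
$$U(w)=U\cap wU^-w^{-1}=\prod_jU_{\beta_j},\qquad U(w^{-1})=U\cap w^{-1}U^-w=\prod_jU_{-w^{-1}\beta_j}.$$
Choose a representative $\dot w$ of $w$ and define the morphism $\tau:BwB\to T$ by $g\in U\tau(g)\dot wU$. Given $t\in T$, we write $\nu=t\dot w$. Then
$$U\nu U=U(w)\,\nu\,U=U\,\nu\,U(w^{-1}).$$

Fix $i$ and let $m=m_i$. For $0\leq k\leq m$ choose a nonzero vector $v_k\in V(\omega_i)$ of the extremal weight $w^k\omega_i$. Let $\xi_k$ be the linear form which is $1$ on $v_k$ and vanishes on the other weight spaces. We define
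$$F_i(g)=\xi_m(g^{m+1}v_0),\qquad g\in BwB .$$
Both $v_0$ and $\xi_m$ are fixed by $U$, so $F_i$ is invariant under conjugation by $U$.

An extremal vector of weight $\lambda$ is fixed by $U_\gamma$ whenever $(\lambda,\gamma)\geq0$. So Lemma \ref{lem:strings} i) gives
\begin{equation}\label{eq:fix}
U(w^{-1})\text{ fixes }v_k\quad\text{and}\quad U(w)\text{ fixes }\xi_{k+1},\qquad 0\leq k<m .
\end{equation}
The vector $\nu^kv_0$ is a nonzero multiple of $v_k$, and the form $\xi_m\nu^k$ is a nonzero multiple of $\xi_{m-k}$. From \eqref{eq:fix} and the two expressions for $U\nu U$ we get, by induction on $k$,
\begin{equation}\label{eq:powers}
g^kv_0\in U\nu^kv_0,\qquad \xi_mg^k\in\xi_m\nu^kU\qquad(g\in U\nu U,\ 0\leq k\leq m).
\end{equation}

Let $\gamma=w^k\beta_i\in\Sigma_i$. By Lemma \ref{lem:strings} ii), $v_{k+1}$ and $v_k$ span the natural module of the $SL(2)$ attached to $\gamma$. Hence
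\begin{equation}\label{eq:unit}
\xi_m\,\nu^{m-k}X_\gamma(a)\,\nu^{k+1}v_0=\epsilon_\gamma(t)\,a,
\end{equation}
where $\epsilon_\gamma$ is a unit of $\mk[T]$.

\begin{proposition}\label{prp:coord}
There is an automorphism $\Theta$ of the variety $T\times\mk^n$, preserving the projection to $T$, such that on $BwB$
$$(\tau,F_1,\dots,F_n)=\Theta\circ(\tau,\chi_1,\dots,\chi_n).$$
\end{proposition}

\begin{proof}
Steinberg's theorem \cite[Theorem 7.9]{St} says that $(\chi_1,\dots,\chi_n)$ maps $U(w)\nu$ isomorphically onto $\mk^n$, for any representative $\nu\in G^{ss}$ of $w$. A central factor only rescales the $\chi_i$, so the same holds for every $\nu=t\dot w$ (compare \cite[Proposition 2.5]{DM}). Thus on $S=U(w)T\dot w$ the map $(\tau,\chi_1,\dots,\chi_n)$ is bijective and \'etale, hence an isomorphism onto $T\times\mk^n$.

Let $g=y\nu$ with $y=\prod_jX_{\beta_j}(a_j)$. By \eqref{eq:fix} we have $\xi_mg^m=\xi_m\nu^m$. As the $\beta_j$ are linearly independent, a comparison of weights gives
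$$F_i(g)=\xi_m\nu^m\,y\,\nu v_0=\xi_m\nu^mX_{\beta_i}(a_i)\,\nu v_0=\epsilon_{\beta_i}(t)\,a_i .$$
So $(\tau,F_1,\dots,F_n)$ is also an isomorphism on $S$, and we define $\Theta$ by requiring our identity to hold on $S$.

Both sides are invariant under conjugation by $U$. It remains to see that the $U$-conjugates of $U(w)\nu$ are dense in $U\nu U$. This is a weak form of \cite[8.9]{St}, which we check directly. The variety $U\nu U$ is irreducible of dimension $\dim U+n$. So it suffices to show that the map $U\times U(w)\to G$, $(u,y)\mapsto uy\nu u^{-1}\nu^{-1}$, has injective differential at $(1,1)$. This differential is $(Z,Z')\mapsto Z'+Z-Ad(\nu)Z$. If $Z\neq0$, take a string $\Sigma_j$ along which $Z$ has a nonzero component, and the largest $k<m_j$ for which the component along $w^k\beta_j$ is nonzero. The root $w^{k+1}\beta_j$ is not one of $\beta_1,\dots,\beta_n$, so the image has a nonzero component along it. If $Z=0$ the image is $Z'$.
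\end{proof}

The advantage of the $F_i$ over the characters is that we can control their variation along root subgroups.

\begin{proposition}\label{prp:var}
Let $g\in BwB$, $\gamma\in\Phi^+$ and $a\in\mk$.
\begin{enumerate}[i)]
\item If no root of $\Sigma_i$ is $\geq\gamma$, then $F_i(X_\gamma(a)g)=F_i(g)$.
\item If $\gamma$ is a maximal element of $\Sigma_i$, then $F_i(X_\gamma(a)g)=F_i(g)+\epsilon_\gamma(\tau(g))\,a$.
\end{enumerate}
\end{proposition}

\begin{proof}
The elements $g$ and $g'=X_\gamma(a)g$ lie in the same double coset $U\nu U$. As operators on $V(\omega_i)$,
$$(g')^{m+1}-g^{m+1}=\sum_{k=0}^m(g')^{m-k}\,(X_\gamma(a)-1)\,g^{k+1}.$$
The term $k=m$ is killed by $\xi_m$. Applying \eqref{eq:powers} to the others, we find $u_k,u_k'\in U$ such that
$$F_i(g')-F_i(g)=\sum_{k=0}^{m-1}\xi_m\nu^{m-k}\;u_k\,(X_\gamma(a)-1)\,u_k'\;\nu^{k+1}v_0 .$$
The $k$-th summand is a matrix coefficient from the weight $w^{k+1}\omega_i$ to the weight $w^k\omega_i$, and these differ by $w^k\beta_i$. The operator $X_\gamma(a)-1$ raises weights by positive multiples of $\gamma$, and $u_k-1$, $u'_k-1$ strictly raise weights. So the summand vanishes unless $w^k\beta_i\geq\gamma$. This proves i). In case ii) only the summand with $w^k\beta_i=\gamma$ is left, and in it we may replace $u_k$ and $u_k'$ by $1$. We conclude by \eqref{eq:unit}.
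\end{proof}

\section{Simultaneous sections}\label{sec:sim}

\subsection{The simultaneous quotient map}
For $I\subset\Delta$ let $L_I$ be the standard Levi subgroup and $\Phi_I$ its root system. The group $L_I^{ss}$ is simply connected. Let $\pi_I:B\to B\cap L_I$ and $\pi_I^-:U^-\to U^-\cap L_I$ be the projections. For $i\in I$ let $\chi_{I,i}$ be the character of the irreducible $L_I$-module of highest weight $\omega_i$. These characters and the projection to the torus $L_I/L_I^{ss}$ identify $L_I/\!/Ad(L_I)$ with $L_I/L_I^{ss}\times\mk^I$, see \cite[2.4]{DM}. We set
$$q_I(b,v)=\Big(\chi_{I,i}\big(\pi_I(b)\pi_I^-(v)\big)\Big)_{i\in I}\in\mk^I .$$
Only one simple factor of $L_I$ acts nontrivially on each of these modules. Hence $q_I$ is the collection of the maps $q_K$, where $K$ runs over the connected components of $I$.

For this reason, by a \emph{family} we mean a set $\calF$ of nonempty connected subsets of $\Delta$. The family of a collection of standard Levi subgroups consists of the diagrams of their simple factors, each taken once. We define
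$$Q_\calF=T\times\prod_{I\in\calF}\mk^I,\qquad q_\calF(b,v)=\big(\pi_\emptyset(b),(q_I(b,v))_{I\in\calF}\big).$$
This map determines the image of $\pi_I(b)\pi_I^-(v)$ in $L_I/\!/Ad(L_I)$ for every $L_I$ in the collection.

\subsection{Separated families}
We fix an order of the factors and use on $B$ the coordinates $t,x_\gamma$ given by
$$b=t\prod_{\gamma\in\Phi^+}X_\gamma(x_\gamma).$$
An \emph{ideal} is a subset $\Psi\subset\Phi^+$ which contains, with any root, all larger roots. Then $U_\Psi=\prod_{\gamma\in\Psi}U_\gamma$ is normal in $B$, and $t$ and the $x_\gamma$ with $\gamma\notin\Psi$ are coordinates on $B/U_\Psi$.

Let $\prec$ be a total order on $\Phi^+$ refining $<$. We say that $f\in\mk[B]$ has \emph{leading root} $\gamma$ if
$$f=\epsilon(t)\,x_\gamma+R,\qquad \epsilon\in\mk[T]^\times,\quad R\in\mk[T][x_\delta:\delta\prec\gamma].$$
If some functions have distinct leading roots, then substituting them for the corresponding $x_\gamma$ is a triangular change of coordinates on $B$.

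Let $w_I$ be the product of the $s_i$, $i\in I$, in increasing order, and let $\Sigma_{I,i}\subset\Phi_I^+$, $i\in I$, be its strings.

\begin{lemma}\label{lem:leading}
Let $I\subset\Delta$, and let $v\in U^-$ be such that $\pi_I^-(v)$ lies in the Bruhat cell of $w_I$ in $L_I$; for instance $v=c$. There is an automorphism $\Theta_I$ of $T\times\mk^I$ over $T$ with the following property. If we write
$$\Theta_I\big(t,q_I(b,v)\big)=\big(t,(f_{I,i}(b))_{i\in I}\big),$$
then, for any $\prec$, the function $f_{I,i}$ has as leading root the last root of $\Sigma_{I,i}$ in the order $\prec$.
\end{lemma}

\begin{proof}
Apply Section \ref{sec:cell} to $L_I$, choosing $\dot w_I$ so that $\tau(\pi_I^-(v))=1$. Then $\tau(\pi_I(b)\pi_I^-(v))=t$. With $\Theta_I$ given by Proposition \ref{prp:coord}, we have $f_{I,i}(b)=F_i(\pi_I(b)\pi_I^-(v))$.

Let $M$ be the set of maximal elements of $\Sigma_{I,i}$ for $\leq$. Let $\Psi$ be the ideal of the positive roots which are not $\leq$ any element of $M$. For $\gamma\in\Psi$ the function $f_{I,i}$ is invariant under left multiplication by $U_\gamma$. This follows from Proposition \ref{prp:var} i) if $\gamma\in\Phi_I$, and from $\pi_I(U_\gamma)=1$ otherwise. For $\gamma\in M$ the image of $U_\gamma$ is central in $U/U_\Psi$. Hence
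$$b\in U_\Psi\prod_{\gamma\in M}X_\gamma\big(\gamma(t)x_\gamma\big)\cdot b',$$
where $b'$ is obtained from $b$ by setting $x_\delta=0$ for $\delta\in\Psi\cup M$. By Proposition \ref{prp:var} ii),
$$f_{I,i}(b)=\sum_{\gamma\in M}\epsilon_\gamma(t)\gamma(t)\,x_\gamma+f_{I,i}(b').$$
The last root of $\Sigma_{I,i}$ belongs to $M$, and it comes after every other root outside $\Psi$. The claim follows.
\end{proof}

\begin{definition}
A family $\calF$ is \emph{separated} if there is a total order $\prec$ on $\Phi^+$, refining $<$, for which the last roots of the strings $\Sigma_{I,i}$, $i\in I\in\calF$, are pairwise distinct. We denote the set of these roots by $\Gamma$.
\end{definition}

This notion depends on the numbering of $\Delta$. Our main result is the following.

\begin{theorem}\label{teo:main}
Let $\calF$ be separated. Then
$$B\lra Q_\calF\times\mk^{\Phi^+\senza\Gamma},\qquad b\longmapsto\big(q_\calF(b,c),(x_\gamma)_{\gamma\notin\Gamma}\big)$$
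is an isomorphism. In particular, if $St_\calF:T\times\mk^\Gamma\to B\times U^-$ is given by
$$St_\calF(t,a)=\Big(t\prod_{\gamma\in\Gamma}X_\gamma(a_\gamma),\ c\Big),$$
then $q_\calF\circ St_\calF$ is an isomorphism.
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:leading} with $v=c$. The $\Theta_I$, $I\in\calF$, together define an automorphism of $Q_\calF$ which takes $q_\calF(b,c)$ to $(t,(f_{I,i}(b)))$. The $f_{I,i}$ have distinct leading roots, which form the set $\Gamma$. So $t$, the $f_{I,i}$ and the $x_\gamma$ with $\gamma\notin\Gamma$ are coordinates on $B$. Setting the last ones equal to zero gives the second statement.
\end{proof}

In practice we check the hypothesis one member at a time.

\begin{lemma}\label{lem:list}
Let $\calF=\{I_1,\dots,I_h\}$. Assume that, for each $k$, every string of $I_k$ contains a root outside $\Phi_{I_1}\cup\dots\cup\Phi_{I_{k-1}}$. Then $\calF$ is separated, and $\Gamma$ can be obtained by choosing in each string any such root of greatest height. The assumption holds for $k$, whatever the numbering of $\Delta$, if $I_k\not\subset I_1\cup\dots\cup I_{k-1}$.
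\end{lemma}

\begin{proof}
Order the positive roots $\gamma$ first by the least $k$ such that $\gamma\in\Phi_{I_k}$, taking $k=h+1$ if there is none, and then by height. In case of a tie, put the chosen roots last. This order refines $<$, because $0<\delta\leq\gamma\in\Phi_I$ implies $\delta\in\Phi_I$. The last root of each string is the chosen one. Roots chosen for different members have different values of $k$, and the strings of one member are disjoint. The final statement follows from Lemma \ref{lem:strings} iii).
\end{proof}

\subsection{Chains of Levi subgroups}
We begin with two cases in which no hypothesis is needed.

\begin{corollary}\label{cor:chain}
For every numbering of $\Delta$, Theorem \ref{teo:main} applies to the family of any chain of standard Levi subgroups, and to the family of any two standard Levi subgroups.
\end{corollary}

\begin{proof}
For a chain $\Delta_1\subset\dots\subset\Delta_h$, list the connected components in order of first appearance. A component of $\Delta_j$ which is not a component of $\Delta_{j-1}$ is not contained in $\Delta_{j-1}$, and it is disjoint from the other components of $\Delta_j$. So no member is contained in the union of the previous ones.

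For two subsets $\Delta'$ and $\Delta''$, list first the components of $\Delta''$ properly contained in a component of $\Delta'$. Then list the components of $\Delta'$, and finally the components of $\Delta''$ not contained in $\Delta'$. A connected set is not a union of components of $\Delta''$ properly contained in it. So again Lemma \ref{lem:list} applies.
\end{proof}

Now let $L_1\subset\dots\subset L_h$ be any chain of standard Levi subgroups, with simple roots $\Delta_j$, and let $\sigma_j:L_j\to S_j$ be any homomorphisms to tori. They define a homomorphism $\sigma:T\to S=\prod_jS_j$ and a map
$$r:B\times U^-\lra S\times\prod_j\mk^{\Delta_j},\qquad r(b,v)=\big(\sigma(t),(q_{\Delta_j}(b,v))_j\big).$$
In this definition we allow each fundamental character of each $L_j$ to be multiplied by a one dimensional character of $L_j$. The map $r_\calM$ of \cite{DM}, attached to subgroups $M_j=S_j\ltimes L_j^{ss}$, is of this form, with $\sigma_j$ a projection of $L_j$ onto $S_j$.

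\begin{theorem}\label{teo:chain}
The map $r$ has a section if and only if
\begin{enumerate}[a)]
\item for $j<h$, no simple factor of $L_j$ is a simple factor of $L_{j+1}$;
\item there is a homomorphism $\varphi:S\to T$ with $\sigma\circ\varphi=id$.
\end{enumerate}
In this case, if $\calF$ is the family of the chain, $(s,a)\mapsto r(St_\calF(\varphi(s),a))$ is an isomorphism.
\end{theorem}

\begin{proof}
If a) fails, two coordinates of $r$ differ by a unit factor, so $r$ is not surjective. A section of $r$ gives a morphism of varieties $\psi:S\to T$ with $\sigma\circ\psi=id$. Then $\varphi=\psi(1)^{-1}\psi$ is a morphism between tori preserving the identity. It is therefore a homomorphism, and b) holds.

Conversely, a common component of $\Delta_j$ and $\Delta_k$ is a component of all the intermediate sets. So a) implies that the components of all the $\Delta_j$ are distinct. Then $r$ is the composition of $q_\calF$, an automorphism of $Q_\calF$ over $T$, and $\sigma\times id$. The claim follows from Corollary \ref{cor:chain}.
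\end{proof}

For an admissible sequence in the sense of \cite{DM}, condition a) is part of the definition. Moreover the $S_j$ are then subtori of $T$, and $\sigma$ restricts to a triangular automorphism of their product, so b) holds. Thus Theorem \ref{teo:chain} contains \cite[Theorem 2.19]{DM}.

\subsection{A relative version}
We call a morphism a \emph{trivial fibration} if it is isomorphic, over its target $Y$, to a projection $Y\times\mk^N\to Y$. The next result shows that, if one wants to prescribe the invariants of a new member independently of the Levi components already fixed, then both the Coxeter element and the condition of Lemma \ref{lem:list} are forced.

\begin{theorem}\label{teo:relative}
Let $G$ be semisimple, $\Psi$ an ideal and $v$ any element of $U^-$. For the map
$$\phi:B\lra B/U_\Psi\times G/\!/Ad(G),\qquad\phi(b)=\big(bU_\Psi,\,q_\Delta(b,v)\big)$$
the following conditions are equivalent:
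\begin{enumerate}[i)]
\item $\phi$ is a trivial fibration;
\item $\phi$ is smooth;
\item $v\in ByB$, where $y$ is the product of the simple reflections in some order, and every orbit of $y$ in $\Phi$ meets $\Psi$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume iii) and renumber $\Delta$ so that $y=w$. Choose $\prec$ so that the roots of $\Psi$ come last. By Lemma \ref{lem:leading}, the $f_{\Delta,i}$ have distinct leading roots, all in $\Psi$. So they are part of a system of coordinates on $B$ which includes the coordinates of $B/U_\Psi$. This gives i), and i) implies ii).

Assume ii) and let $v\in ByB$ with $y\in W$. The differentials of $\chi_1,\dots,\chi_n$ are independent at each point of $Bv$. Each element of $ByB$ is conjugate to an element of $Bv$, so by \cite[Theorem 8.1]{St} all elements of $ByB$ are regular. Let $y=s_{i_1}\cdots s_{i_l}$ be a reduced expression. For nonzero $a_1,\dots,a_l$ we have
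$$X_{-\alpha_{i_1}}(a_1)\cdots X_{-\alpha_{i_l}}(a_l)\in U^-\cap ByB .$$
If some index $i$ does not occur exactly once, we can arrange that $\sum_{i_j=i}a_j=0$. The resulting element of $U^-$ has trivial component in $U_{-\alpha_i}$, so it is not regular \cite[3.2, 3.3]{St}. Hence each index occurs once, and we may assume $y=w$.

If a string $\Sigma_i$ does not meet $\Psi$, then Lemma \ref{lem:leading}, with the same order as above, shows that $f_{\Delta,i}$ is a function on $B/U_\Psi$. So $\phi$ is not dominant, which contradicts its smoothness.
\end{proof}

\section{The case of the classical groups}\label{sec:classical}

From now on $G^{ss}$ is simple and $\Delta$ is numbered as in \cite{Bo}. We write $[p,m]=\{p,p+1,\dots,m\}$. We first locate some roots in the strings.

\begin{lemma}\label{lem:full}
\begin{enumerate}[i)]
\item In types $B_n$, $C_n$ $(n\geq2)$, $F_4$ and $G_2$, every string contains a root with support $\Delta$. The same holds for the reverse numbering.
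\item In type $D_n$ $(n\geq3)$, every string contains a root whose support contains $1$ and meets $\{n-1,n\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Reversing the numbering replaces $w$ by $w^{-1}$, which has the same orbits.

In types $B_n$ and $C_n$, $w$ acts by $e_1\mapsto e_2\mapsto\dots\mapsto e_n\mapsto-e_1$. For $i<n$ we have $\beta_i=e_1-e_{i+1}$ and $w^{n-i}\beta_i=e_1+e_{n-i+1}$. This root has support $\Delta$, and so does $\beta_n$, which is $e_1$ or $2e_1$.

In type $G_2$ the two orbits are the long and the short roots, and the claim is clear. In type $F_4$, writing a root as the list of its coefficients, we have
$$w^3\beta_1=1222,\qquad w^2\beta_2=2342,\qquad w\beta_3=1221,\qquad\beta_4=1111 .$$

In type $D_n$, $w$ acts by $e_1\mapsto\dots\mapsto e_{n-1}\mapsto-e_1$ and $e_n\mapsto-e_n$. For $i\leq n-2$ we have $\beta_i=e_1-e_{i+1}$, and $w^{n-1-i}\beta_i=e_1+e_{n-i}$ has support $\Delta$. The roots $\beta_{n-1}=e_1-e_n$ and $\beta_n=e_1+e_n$ have supports $\Delta\senza\{n\}$ and $\Delta\senza\{n-1\}$.
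\end{proof}

Consider the following families, listed in the order shown:
$$
\begin{array}{ll}
A_n:&[n,n],\dots,[1,n];\\[2pt]
B_n,\ C_n:&[n-1,n-1],\dots,[1,n-1],\quad[n,n],\dots,[1,n];\\[2pt]
D_n:&[n-2,n-2],\dots,[1,n-2],\quad\{n-1\},\ \{n\},\quad[n-2,n],\dots,[1,n].
\end{array}
$$
In each group of intervals the left end decreases by one at each step.

\begin{theorem}\label{teo:classical}
If $G$ is of classical type and $\calF$ is the family above, then
$$B\lra Q_\calF,\qquad b\longmapsto q_\calF(b,c)$$
is an isomorphism. If $G$ is of exceptional type, there are no family $\calF$ and element $v\in U^-$ for which $b\mapsto q_\calF(b,v)$ is injective.
\end{theorem}

\begin{proof}
We check the assumption of Lemma \ref{lem:list}. Each member contains a vertex lying in no previous member, except for the intervals $[j,n]$ with $j<n$ in types $B$, $C$ and $D$. In types $B$ and $C$, every string of $[j,n]$ contains a root with support $[j,n]$, and no previous member contains $[j,n]$. In type $D$, every string of $[j,n]$ contains a root whose support contains $j$ and meets $\{n-1,n\}$, and no previous member has these two properties. So $\calF$ is separated.

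In the three cases $|\Gamma|=\sum_{I\in\calF}|I|$ equals $n(n+1)/2$, $n^2$ and $n(n-1)$ respectively. Hence $\Gamma=\Phi^+$, and the first claim follows from Theorem \ref{teo:main}.

For the second claim, let $\Psi$ be the ideal of the roots with support $\Delta$. In types $G_2$, $F_4$, $E_6$, $E_7$, $E_8$ it has $4$, $10$, $7$, $16$, $44$ elements, so $\dim U_\Psi>n$. For $I\neq\Delta$ we have $\pi_I(U_\Psi)=1$. Thus at most $n$ coordinates of $q_\calF(b,v)$ are nonconstant on $U_\Psi$, and the map is not injective.
\end{proof}

\begin{remark}\hfill
\begin{enumerate}
\item In type $A$ we recover \cite[Theorem 3.3]{DM}. For the other families the analogous statement for complex Lie algebras is false. Let $f$ be a sum of negative simple root vectors. On $f+\operatorname{Lie}U$ the quadratic invariant of each member of $\calF$ is a linear form in the $n$ simple root coordinates, while our families have $2n-1$ or $2n-2$ members.
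\item In type $E_n$, take the above family in a subdiagram $D_{n-1}$, number $\Delta$ accordingly, and add $\Delta$ as last member. By Lemma \ref{lem:list} we get sections prescribing $26$, $37$ and $50$ characters for $n=6,7,8$. An admissible chain gives at most $21$, $28$ and $36$.
\end{enumerate}
\end{remark}

\section{Diagrams without a branch node}\label{sec:linear}

In this section $G$ is of type $A_n$, $B_n$, $C_n$, $F_4$ or $G_2$, so that the connected subsets of $\Delta$ are the intervals.

\subsection{Sections through $(1,c)$}
Given a family $\calF$ and $d\geq1$, let $\calG_d$ be the following graph on the vertices $1,\dots,n+1$. It has an edge joining $p$ and $m+2-d$ for each $[p,m]\in\calF$ which is of type $A$ and has at least $d$ elements. The members containing a multiple bond contribute no edges.

\begin{theorem}\label{teo:linear}
For any family $\calF$ the following conditions are equivalent:
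\begin{enumerate}[i)]
\item $q_\calF$ has a section whose image contains $(1,c)$;
\item the map $b\mapsto q_\calF(b,c)$ is smooth;
\item the map $b\mapsto q_\calF(b,c)$ is a trivial fibration;
\item none of the graphs $\calG_d$ contains a cycle.
\end{enumerate}
\end{theorem}

\begin{proof}
Cutting the multiple bond, if there is one, we divide $\Delta$ into one or two intervals $K$ of type $A$. Let $\Psi$ be the ideal of the positive roots lying in no $\Phi_K$. For $K=[k,l]$, the irreducible $L_K$-module of highest weight $\omega_k$ has a basis indexed by $k,\dots,l+1$ with the following properties. The element $\pi_K(b)$ is an upper triangular matrix $(t_ju_{j,j'})$, where $u_{j,j}=1$ and the $t_j$ are characters of $T$. The element $\pi_K^-(c)$ is $1+\sum_jE_{j+1,j}$. The functions
$$y_{j,d}=t_j\cdots t_{j+d-1}\,u_{j,j+d},\qquad[j,j+d-1]\subset K,$$
taken for all $K$, form with $t$ a system of coordinates on $B/U_\Psi$.

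Let $I=[p,m]\subset K$, and let $g_I$ be the block of $\pi_I(b)\pi_I^-(c)$ with indices $p,\dots,m+1$. Up to multiplication by characters of $T$, the coordinates of $q_I(b,c)$ are the functions $P_{I,d}=\tr\Lambda^dg_I$, $1\leq d\leq|I|$. The $(j,j')$ entry of $g_I$ is $t_j(u_{j,j'}+u_{j,j'+1})$, where the second term is absent for $j'=m+1$. So $g_I$ is a Hessenberg matrix with subdiagonal entries $t_{j+1}$.

A principal minor of a Hessenberg matrix is the product of the minors attached to its runs of consecutive indices. Hence a principal minor of $g_I$ of size $d$ involves only the $u_{j,j+e}$ with $e\leq d$. The entry $u_{j,j+d}$ occurs only in the upper right corner of the minor with indices $j,\dots,j+d-1$. Therefore
\begin{equation}\label{eq:hess}
P_{I,d}\in(-1)^{d-1}\ell_{I,d}+\mk[T][y_{j,e}:e<d],\qquad\text{where }\ \ell_{I,d}=\sum_{j=p}^{m+1-d}y_{j,d}.
\end{equation}
For fixed $d$, the injective linear map $y_{j,d}\mapsto e_j-e_{j+1}\in\mk^{n+1}$ takes $\ell_{I,d}$ to $e_p-e_{m+2-d}$. So iv) holds if and only if the forms $\ell_{I,d}$, for $I\in\calF$ of type $A$ and $1\leq d\leq|I|$, are linearly independent.

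Assume iv). For each $d$, complete the $\ell_{I,d}$ to a basis of the span of the $y_{j,d}$. By \eqref{eq:hess}, $t$ and the $P_{I,d}$ are then part of a system of coordinates on $B/U_\Psi$. To deal with the other members, choose $\prec$ so that $\Psi$ comes last, and so that both $\Psi$ and its complement are ordered first by the size of the support and then by height. If $I$ contains the multiple bond, Lemmas \ref{lem:leading} and \ref{lem:full} show that the leading root of $f_{I,i}$ has support $I$. These leading roots are therefore distinct and lie in $\Psi$. Substituting the $f_{I,i}$ for the corresponding $x_\gamma$, we get iii).

Clearly iii) implies i) and ii). Assume i) or ii). Then the differential of $q_\calF$ at $(1,c)$ is surjective. Since $q_\calF$ is constant on $\{1\}\times U^-$, the differentials of the $P_{I,d}$ at $b=1$ must be linearly independent on $\operatorname{Lie}U$. At $b=1$ we have $g_I=1+J$, with $J=\sum_{j=p}^mE_{j+1,j}$. The adjugate of $\lambda-g_I$ is a polynomial in $\lambda$ and $g_I$. So the differential of $P_{I,d}$ is a linear combination of the forms
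$$Z\longmapsto\tr(ZJ^e)=\sum_{j=p}^{m+1-e}Z_{j,j+e},\qquad1\leq e\leq|I| .$$
These are the differentials of the $\ell_{I,e}$. There are as many forms $\ell_{I,e}$ as functions $P_{I,d}$. Hence the $\ell_{I,e}$ are linearly independent, and iv) holds.
\end{proof}

For example, in type $A_4$ the family $\{1\}$, $[2,3]$, $[3,4]$, $[1,4]$ satisfies iv). It is not separated for our numbering, since each simple root belongs to at least two of the strings made of simple roots.

\subsection{Arbitrary sections}
We finish with an obstruction that applies to every section. It shows that Corollary \ref{cor:chain} does not extend from two Levi subgroups to three.

\begin{proposition}\label{prp:A2}
If $\{i,j\}$ is of type $A_2$ and $\calF$ contains $\{i\}$, $\{j\}$ and $\{i,j\}$, then $q_\calF$ has no section.
\end{proposition}

\begin{proof}
Restrict a section to $t=1$, fix the coordinates belonging to the other members, and project to $L_{\{i,j\}}$. This reduces us to the map $U\times U^-\to\mk^4$ for $SL(3)$. Write
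$$u=\begin{pmatrix}1&x&z\\0&1&y\\0&0&1\end{pmatrix},\qquad v^{-1}=\begin{pmatrix}1&0&0\\x'&1&0\\z'&y'&1\end{pmatrix}.$$
The characteristic polynomial of $uv$ is
$$\det(\lambda v^{-1}-u)=(\lambda-1)^3+\lambda(\lambda-1)(xx'+yy'+zz')+\lambda xyz'-\lambda^2x'y'z .$$
Those of the two components of rank one are $(\lambda-1)^2+\lambda xx'$ and $(\lambda-1)^2+\lambda yy'$. After an affine change of coordinates in $\mk^4$, our map is thus given by
$$a=xx',\qquad a'=yy',\qquad s=zz'-x'y'z,\qquad s'=zz'-xyz' .$$
The function $\zeta=zz'$ satisfies $(\zeta-s)(\zeta-s')-aa'\zeta=0$. A section would give a solution $\zeta\in\mk[a,a',s,s']$ of this quadratic equation. But the left hand side is irreducible, being of degree one in $a$ with coprime coefficients.
\end{proof}

\begin{corollary}
Let $G$ be of type $A_1$, $A_2$, $B_2$, $G_2$, $B_3$, $C_3$ or $F_4$. Then $q_\calF$ has a section if and only if $\calF$ does not contain all three connected subsets of a subdiagram of type $A_2$. In particular, in types $B_2$ and $G_2$ there is a simultaneous section for all the standard Levi subgroups.
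\end{corollary}

\begin{proof}
The condition is necessary by Proposition \ref{prp:A2}. In these types each of the intervals $K$ in the proof of Theorem \ref{teo:linear} has at most two elements. The edges of $\calG_d$ coming from two different intervals $K$ form subgraphs with at most one vertex in common. So the only possible cycle is the triangle in $\calG_1$ given by the three connected subsets of an $A_2$, and Theorem \ref{teo:linear} applies.
\end{proof}

\end{document}
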